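\documentclass[11pt]{article}
\usepackage{amssymb}
\title{Stretching even monotone drawings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Pach and T\'oth proved that a graph drawn with $x$-monotone edges, every two of which cross an even number of times, has a non-crossing straight-line drawing with the same $x$-coordinates. We give a short, self-contained proof. One sweep sorts the edges from bottom to top, and each vertex is then placed halfway between the edges just below and just above it.
\end{abstract}

\section{Introduction}

All graphs in this note are finite and simple. In a {\em drawing}, vertices are points of the plane and edges are simple arcs between them. Following \cite{PT04}, we require that the vertices $v$ have distinct $x$-coordinates $x(v)$, that no edge has a vertex in its interior, and that two edges share only finitely many interior points, all of them proper crossings. A drawing is {\em $x$-monotone} if each edge is the graph of a function of $x$, and {\em even} if each pair of edges has an even number of crossings. Two $x$-monotone drawings are {\em equivalent} if, near every vertex, the edges going left have the same vertical order in both drawings, and so do the edges going right.

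Graphs with an even drawing are planar \cite{Ch34,T70}, and planar graphs can be drawn with non-crossing segments \cite{F48,W36}. For $x$-monotone drawings, both steps can be carried out by moving the vertices only vertically.

\medskip
\noindent{\bf Main Theorem} (Pach and T\'oth \cite{PT04}). {\em Every $x$-monotone even drawing is equivalent to a non-crossing straight-line drawing in which each vertex has its original $x$-coordinate.}
\medskip

This statement contains both theorems of \cite{PT04}, one on removing the crossings and one on straightening the edges. Pach and T\'oth remove the crossings by constructing a surface. Fulek, Pelsmajer, Schaefer, and \v{S}tefankovi\v{c} \cite{FPSS13} gave a more elementary inductive proof, which redraws embeddings to make room for new edges inside faces. Fulek \cite{F14} gave another, through upward planarity and Hall's theorem. Straightening is a separate task. It has been done by triangulating and then applying induction with a case analysis \cite{EFLN06,PT04,B14}, and, for internally $3$-connected drawings with monotone faces, by invoking a version of Tutte's spring theorem \cite{K19}.

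The purpose of this note is to prove the whole theorem from scratch, with one parity count and one minimum principle. We use no faces, no triangulation, no Euler formula, and no Jordan curve theorem. Until the last step, we only record which edge should go below which.

Let $\cal D$ be an $x$-monotone drawing. An edge {\em starts} at its left endpoint and {\em ends} at its right endpoint, and its {\em range} is its projection to the $x$-axis. Two edges {\em overlap} if their ranges share more than one point. An edge {\em passes} a vertex $v$ if $x(v)$ is interior to its range. A {\em stacking} of $\cal D$ is a choice of either $e<f$ or $f<e$ for every two overlapping edges, subject to two rules.
\begin{itemize}
\item[(S1)] If $e$ passes $v$, then either $e<f$ for all edges $f$ at $v$, or $e>f$ for all of them. We write $e<v$ or $e>v$, respectively.
\item[(S2)] If $e$ and $f$ both start at $v$ or both end at $v$, then $e<f$ exactly when $e$ is below $f$ near $v$ in $\cal D$.
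\end{itemize}
A stacking need not be transitive. It is {\em acyclic} if the edges can be listed so that $e$ precedes $f$ whenever $e<f$.

Components can be redrawn separately and then shifted apart vertically. So from now on the graph is connected and has at least one edge. By (S2), the Main Theorem follows from the two results below.

\medskip
\noindent{\bf Theorem 1.} {\em Every $x$-monotone even drawing has an acyclic stacking.}

\medskip
\noindent{\bf Theorem 2.} {\em Given an acyclic stacking of an $x$-monotone drawing, there is a non-crossing straight-line drawing with the same $x$-coordinates in which, whenever $e<f$, the edge $e$ lies strictly below $f$ over their common range, except at a common endpoint.}
\medskip

Several ingredients have precedents. Pairwise comparisons without transitivity come from the 2-SAT approach to level planarity of Randerath et al.\ \cite{R01}, which was related to even drawings in \cite{BRS22}. Restoring transitivity greedily can fail \cite{FPRS24}. Parity arguments and connected pieces of a drawing within a vertical strip are used in \cite{FPSS13}. Finding coordinates by averaging goes back to Tutte \cite{T63}, and it was applied with one coordinate prescribed in \cite{K19}. To our knowledge, the correction step of Section 2 and the midpoint rule of Section 3 are new. We do not reprove the further result of \cite{FPSS13} that allows adjacent edges to cross oddly.

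\section{Proof of Theorem 1}

Two overlapping edges cross an even number of times, so the same one is lower near both ends of their common range. Declare that one to be the smaller. This is a stacking: (S2) is immediate, and (S1) holds because an edge passing $v$ is compared with each edge at $v$ according to whether it runs below or above $v$.

We visit the vertices from left to right, modifying the stacking when necessary. We maintain a list of the edges that start at visited vertices, in which $e$ precedes $f$ whenever $e<f$. The edges at the first vertex are listed according to (S2).

Let $v$ be the next vertex, and let $A$ be the set of edges passing $v$. These are the only listed edges that overlap an edge starting at $v$. It is therefore enough to find a listed edge $p$ such that
$$
\mbox{for every $g\in A$: \quad $g<v$ if and only if $g$ does not come after $p$.} \eqno(*)
$$
We can then insert the edges starting at $v$ right after $p$, in the order given by (S2). If some edge ends at $v$, it can serve as $p$, by (S1).

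Suppose that no edge ends at $v$. By connectivity, there is a path from $v$ whose last edge, and no other, belongs to $A$. Only the last vertex of such a path is to the left of $v$. Choose the path so that its rightmost vertex $u$ is as far left as possible, and let $S$ be the strip $x(v)\le x<x(u)$.

Divide the edges meeting $S$ into {\em pieces}: these are the classes of the equivalence relation generated by sharing a vertex in $S$. An edge meeting $S$ is an {\em entry} if its range contains $x(v)$, and an {\em exit} if its range contains $x(u)$. Let $K$ be the piece containing the edges at $v$, and call a piece {\em old} if it contains an edge of $A$. By the choice of $u$, the piece $K$ is not old.

\medskip
\noindent{\bf Lemma 2.1.} {\em Let $g$ be an entry and $d$ an exit of the same old piece, and let $B$ be any other piece. Then either $g<f$ for all entries $f$ of $B$ and $d<f$ for all exits $f$ of $B$, or all these inequalities are reversed.}

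\medskip
\noindent{\bf Proof.} Take a path $P$ with first edge $g$, last edge $d$, and all inner vertices in $S$ (possibly $g=d$). Let $f\in B$, and let $t\in(x(v),x(u))$ be a point of its range that is not the $x$-coordinate of a vertex. Count the edges $e<f$ of $P$ whose range contains $t$.

As $t$ moves along $f$, the count can change only at an inner vertex of $P$. Since $f$ passes this vertex, (S1) shows that the change is $0$ or $\pm2$. If we switch from $f$ to another edge of $B$ at a common vertex in $S$, the count does not change, again by (S1). Hence its parity is the same throughout $B$. The lemma follows, because $g$ is the only edge of $P$ just to the right of $x(v)$, and $d$ is the only one just to the left of $x(u)$. $\Box$
\medskip

We now choose $p$. Consider the edges that end at $u$ and belong to $K$ or to an old piece. Both kinds occur, as the two edges of our chosen path at $u$ show. These edges are linearly ordered by (S2), so there are two consecutive ones, $k\in K$ and $c\in C$, where $C$ is old. Turning the drawing, the stacking, and the list upside down if necessary, assume that $c<k$. Let $p$ be the last entry of $C$ in the list.

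Any two edges of $A$ overlap, so on $A$ the list agrees with $<$. To establish $(*)$, let $g\in A$, and let $B$ be its piece.

\medskip
\noindent{\sc Case 1.} $B=C$.

Then $g$ does not come after $p$. Since $c<k$, Lemma 2.1 applied to $g,c$ and the piece $K$ gives $g<v$, as required.

\medskip
\noindent{\sc Case 2.} $B\ne C$, and $B$ has an exit $d$.

Apply Lemma 2.1 to $g,d$, first with the piece $K$ and then with the piece $C$. This gives the first and the last of the equivalences
$$
g<v \iff d<k \iff d<c \iff g<p.
$$
The middle one follows from (S1) if $d$ passes $u$, and from the choice of $c$ and $k$ as consecutive edges if $d$ ends at $u$.

\medskip
\noindent{\sc Case 3.} $B$ has no exit.

Here we modify the stacking. By Lemma 2.1 applied to $p,c$ and the piece $B$, the entries of $B$ are either all smaller or all larger than $p$. For every overlapping pair $e\in B$, $f\in K$, reset the comparison to $e<f$ in the former situation, and to $e>f$ in the latter. Then $(*)$ holds for all entries of $B$.

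The result is again a stacking. Indeed, no edge of $K$ starts to the left of $v$, and every edge of $B$ ends to the left of $u$, so a reset pair has its common range within $[x(v),x(u))$. As its edges lie in different pieces, they have no common endpoint, and (S2) is unaffected. If one of them passes an endpoint $w$ of the other, then $w\in S$. All edges at $w$ then belong to one piece and are reset alike, so (S1) is preserved.

\medskip
Perform this reset for every old piece without an exit. It changes no comparison used in Cases 1 and 2. The list remains valid, since it contains no edge of $K$. Thus $(*)$ holds and the sweep can continue. After the last vertex, the list contains all edges. $\Box$

\section{Proof of Theorem 2}

Number the edges so that $e<f$ implies that $e$ has the smaller number. Add the lines $y=0$ and $y=1$ as two auxiliary edges, the {\em floor} and the {\em ceiling}. They pass every vertex, and we make them the first and the last edge, respectively, both in the stacking and in the numbering. For each vertex $v$, let $v^-$ be the last edge with $v^-<v$, and let $v^+$ be the first edge with $v^+>v$.

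Given heights $y(v)\in[0,1]$, put each vertex $v$ at $(x(v),y(v))$ and draw the edges straight. Write $e(t)$ for the height of $e$ at $x=t$. We choose the heights so that
$$
y(v)=\frac{v^-(x(v))+v^+(x(v))}{2}\qquad\mbox{for every vertex $v$.} \eqno(**)
$$
This is possible. Each right-hand side is a fixed convex combination of the heights and the numbers $0$ and $1$. So if we start with all heights zero and repeatedly replace them by the right-hand sides, they never decrease, stay in $[0,1]$, and converge to a solution.

For a pair $e<f$, call an end of their common range a {\em test point} unless it comes from a common endpoint of $e$ and $f$. Thus, at a test point, one of the two edges has an endpoint and the other passes it. Since the graph is simple, every pair other than floor and ceiling has a test point. Let $\mu$ be the minimum of $f(t)-e(t)$ over all pairs $e<f$ and all their test points $t$. We claim that $\mu>0$.

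Suppose that $\mu\le0$. Then, for every pair $e<f$, the linear function $f-e$ is at least $\mu$ on the whole common range: at each end it is either at least $\mu$ or zero, and for floor and ceiling it equals $1$. Among the pairs that attain $\mu$ at a test point, choose $e<f$ whose numbers are farthest apart, and let $t=x(v)$ be that test point. By symmetry, assume that $v$ is an endpoint of $f$ and that $e$ passes $v$.

Then $e<v$, so $e=v^-$ or $e<v^-$. Moreover, $e<f<v^+$, and since $e$ and $v^+$ overlap, $e<v^+$. By $(**)$,
$$
2\mu=2\bigl(y(v)-e(t)\bigr)=\bigl(v^-(t)-e(t)\bigr)+\bigl(v^+(t)-e(t)\bigr).
$$
Both terms on the right are at least $\mu$, so both equal $\mu$. Hence $v^+-e$ attains its lower bound $\mu$ at $t$, an interior point of the common range of $e$ and $v^+$. Being linear, it is constantly $\mu$. In particular, $e$ and $v^+$ are not floor and ceiling, so they attain $\mu$ at a test point. But their numbers are farther apart than those of $e$ and $f$, a contradiction.

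Therefore $\mu>0$. For any two edges $e<f$ of the graph, $f-e$ is positive at one end of their common range, and at the other end it is positive unless that end comes from a common endpoint. So $e$ lies strictly below $f$, except at such an endpoint. Edges that do not overlap can meet only at a common endpoint, since the vertices have distinct $x$-coordinates. The drawing is thus non-crossing. $\Box$

\medskip
\noindent{\bf Remark.} If the original drawing is non-crossing, no resets are needed. The edges passing $v$ are then already listed by their heights at $x(v)$, and the new edges can be inserted between those below $v$ and those above it. In this case, Theorem 2 also preserves every above-below relation between a vertex and an edge.

\end{document}
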